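\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\VV}{{\mathcal V}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\begin{center}
{\Large General solution of the discrete Bianchi system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the Goursat problem for the discrete Bianchi system in closed form,
for arbitrary boundary data and in any dimension and signature. The solution
is a ratio of Pfaffians which are polynomials in the data, and it exists
exactly when the denominators do not vanish. This turns the
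Doliwa--Nieszporski--Santini characterization of the Bianchi lattices into an
explicit formula for all such lattices and for their harmonic normal
congruences. We also prove a global regularity theorem for large data. For
increasing coefficients, a solution which starts at the singular line with
future timelike vectors, or in the Euclidean case inside an open half-space,
never breaks down. It obeys a maximum principle, and in the Lorentzian case it
depends on its data with Lipschitz constant one in the Thompson metric.
\end{abstract}

\section{Introduction}

The Bianchi system~\cite{Bianchi}
\begin{equation}\label{eq:smooth}
N_{,uv}=-\frac{N_{,u}\cdot N_{,v}}{U+V}\,N,\qquad N\cdot N=U(u)+V(v),
\end{equation}
governs a classical family of conjugate nets in $\EE^3$. In signature $+--$ it
is the hyperbolic Ernst equation of general relativity. We study its integrable
discretization~\cite{Schief,NDS}
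\begin{equation}\label{eq:B}
N_{(12)}+N=R\,\bigl(N_{(1)}+N_{(2)}\bigr)^{-1},\qquad R=U_1(m_1)+U_2(m_2).
\end{equation}
Here subscripts in brackets are unit shifts of the integer variables $m_1,m_2$.
The unknown $N$ takes values in a finite-dimensional real space $\VV$ with a
symmetric bilinear form, which may be indefinite or degenerate. We write
$|w|^2=w\cdot w$ and $w^{-1}=w/|w|^2$. A solution is required to have
$|N_{(1)}+N_{(2)}|^2\ne0$ on every square of its domain.

The geometry of \eqref{eq:B} was found by Doliwa, Nieszporski and
Santini~\cite{DNS}. They call a lattice of planar quadrilaterals in $\EE^3$ a
\emph{Bianchi lattice} if it is dual Koenigs and has a harmonic normal
congruence. They prove that this happens exactly when the homogeneous
coordinates $x^*=(\vec n,x^{*4})$ of its planes can be scaled so that
\begin{equation}\label{eq:BK}
x^*_{(12)}+x^*=F_{(1)}x^*_{(1)}+F_{(2)}x^*_{(2)},\qquad
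F\,\vec n\cdot\vec n=U_1+U_2 .
\end{equation}
Doliwa~\cite{Dol-dual} extended this to every dimension. Schief, Bobenko and
Hoffmann~\cite{SBH} connected the discrete Bianchi system with second order
isometric deformations of polyhedral surfaces. These results reduce the
geometry to a nonlinear system. They do not give the lattice with prescribed
boundary data, nor decide whether it exists, since the recurrence stops as soon
as its denominator vanishes.

The closest results on these two questions are the following. Darboux
transformations and their superpositions produce new solutions from known
ones~\cite{Schief,NDS}, and iterated transformations of the underlying linear
Moutard equation are expressed by Pfaffians~\cite{NS,Dol-B}. The Goursat or
Cauchy problem has been reduced to a refactorization of Lax matrices for the
lattice chiral field~\cite{Bogdanov} and for the lattice potential KdV
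equation~\cite{AV}, which up to signs is the scalar case of \eqref{eq:B}.
Formulas in terms of the initial data are known for cross-ratio maps in the
plane and other reductions of the Schwarzian octahedron recurrence~\cite{ATM}.
Finally, lattice KdV equations are recurrences of rational
approximation~\cite{PGR}. When $N$ vanishes on a diagonal, \eqref{eq:B} computes
vector reciprocal differences~\cite{Wynn,GM}, and Pfaffians are known to occur
in that theory~\cite{GBW}. We know of no earlier formula for \eqref{eq:B} in
terms of general Goursat data, and of no global existence theorem for an open
class of large data.

We obtain three results.
\begin{itemize}
\item[i)] The Goursat problem for \eqref{eq:B} is solved by one Pfaffian
formula, with a necessary and sufficient condition for existence. The only
assumption is $R\ne0$. The denominator at $(m_1,m_2)$ is a polynomial of degree
$2m_1m_2$ in the data (Theorem~\ref{th:goursat}).
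\item[ii)] The condition \eqref{eq:BK} of \cite{DNS} is thereby replaced by a
parametrization of all Bianchi lattices. One more row and column in the
Pfaffians gives all their harmonic normal congruences
(Theorems~\ref{th:lattice} and~\ref{th:congruence}).
\item[iii)] For increasing $U_1,U_2$, a cone condition with no smallness
assumption guarantees global existence, a maximum principle and, in Lorentzian
signature, stability uniform over the whole lattice (Theorems~\ref{th:global}
and~\ref{th:stability}). This condition is sufficient for existence; we do not
claim that it is necessary.
\end{itemize}

Sections~\ref{sec:goursat}, \ref{sec:lattices} and~\ref{sec:global} treat these
points in turn. The Appendix shows that the solutions in iii) approximate
solutions of \eqref{eq:smooth}.

\section{The Goursat problem}\label{sec:goursat}

We first show that the Pfaffians of a skew-symmetric matrix solve \eqref{eq:B}
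whenever the matrix obeys a certain linear equation. We then build such a
matrix from the boundary data.

\subsection{A Pfaffian lemma}

Fix a finite set of indices, a skew-symmetric matrix $A$, numbers $d_j$ and
vectors $f_j\in\VV$. For a word $W=j_1\dots j_r$ of distinct indices let $A_W$
and $d_W$ be the corresponding submatrix and column, and put
\[
\tau_W=\operatorname{Pf}A_W\quad(r\text{ even}),\qquad
\tau_W=\operatorname{Pf}\begin{pmatrix}A_W&d_W\\-d_W^T&0\end{pmatrix}
\quad(r\text{ odd}).
\]
Thus $\tau_\emptyset=1$, $\tau_j=d_j$ and $\tau_{ij}=A_{ij}$. If $\tau_W\ne0$,
define
\[
u_W=\frac1{\tau_W}\sum_{t=1}^r(-1)^{t-1}\,\tau_{W\setminus j_t}\,f_{j_t}.
\]
Introduce anticommuting generators $\varepsilon_j$ and identify the columns
$d$ and $f$ with $\sum d_j\varepsilon_j$ and $\sum f_j\varepsilon_j$. Put
\[
\Omega=\tfrac12\sum A_{jk}\varepsilon_j\varepsilon_k,\qquad
\Theta=\exp(\Omega)\,(1+d).
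\]
Then $\tau_W$ and $\tau_Wu_W$ are the coefficients of
$\varepsilon_{j_1}\cdots\varepsilon_{j_r}$ in $\Theta$ and in $f\Theta$. In
particular, $u_W$ does not depend on the order of the letters.

Assume that there are numbers $e_j$ and a matrix $\Lambda$, with diagonal
entries $\lambda_j$, such that
\begin{equation}\label{eq:disp}
(A\Lambda^T-\Lambda A)_{jk}=d_je_k+e_jd_k-2f_j\cdot f_k .
\end{equation}
\begin{Def}
A word $j_1\dots j_r$ is \emph{admissible} if, for each $t$, row $j_t$ of
$\Lambda$ vanishes outside the columns $j_1,\dots,j_t$.
\end{Def}

The second formula of the next lemma is the familiar Pfaffian solution of the
Moutard equation (cf.~\cite{NS,Dol-B}). The first is the quadratic constraint.
Its proof adapts the principle that equations such as \eqref{eq:disp} survive
elimination~\cite{KS}.

\begin{Lem}\label{lem:pf}
Let $i\ne j$, let $Wi$ and $Wj$ be admissible, and let $\tau$ be non-zero on
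these two words and on all their initial segments. Then
\[
|u_{Wi}-u_{Wj}|^2=(\lambda_j-\lambda_i)\,
\frac{\tau_W\tau_{Wij}}{\tau_{Wi}\tau_{Wj}} .
\]
If also $\tau_{Wij}\ne0$, then
\[
u_{Wij}-u_W=\frac{\tau_{Wi}\tau_{Wj}}{\tau_W\tau_{Wij}}\,(u_{Wi}-u_{Wj}).
\]
\end{Lem}
\begin{proof}
We use induction on the length of $W$. For $W=\emptyset$ we have $u_i=f_i/d_i$
and $u_{ij}=(d_jf_i-d_if_j)/A_{ij}$, which gives the second formula. The entries
$(i,i)$ and $(j,j)$ of \eqref{eq:disp} give $d_ie_i=|f_i|^2$ and
$d_je_j=|f_j|^2$. The entry $(i,j)$ then reads
$(\lambda_j-\lambda_i)A_{ij}=d_id_j|u_i-u_j|^2$, which is the first formula.

Now let $s$ be the first letter of $W$, so $d_s\ne0$. Subtracting a multiple of
the identity from $\Lambda$ changes nothing, so we may assume that row $s$ of
$\Lambda$ is zero. Put $p=f_s/d_s$ and
\[
d'_k=\frac{A_{sk}}{d_s},\qquad f'_k=d_kp-f_k,\qquad
A'=A+d'd^T-d\,d'^T,\qquad e'=\Lambda d .
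\]

We check that the primed data satisfy \eqref{eq:disp}. The right hand side of
\eqref{eq:disp} does not change if $f_k$ is replaced by $f'_k$ and $e_k$ by
$\tilde e_k=e_k-2p\cdot f_k+d_k|p|^2$. We have $f'_s=0$, and $\tilde e_s=0$ by
the entry $(s,s)$. Row $s$ of \eqref{eq:disp} therefore says that
$\Lambda d'=\tilde e$. Hence
\[
A'\Lambda^T-\Lambda A'=A\Lambda^T-\Lambda A+d'e'^T+e'd'^T-d\,\tilde e^T-\tilde e\,d^T,
\]
and the entries of this matrix are $d'_je'_k+e'_jd'_k-2f'_j\cdot f'_k$. Row and
column $s$ of $A'$ vanish, so the equation persists when the index $s$ is
deleted.

Next we compare the Pfaffians. Since $\Omega'=\Omega+d'd$, we have
$\Theta'=\exp(\Omega)(1+d'+d'd)$ and $\Theta-d\,\Theta'=\exp(\Omega')$. Let
$\partial_s$ be the left derivative with respect to $\varepsilon_s$. Then
$\partial_s\Omega=d_sd'$, and so
\[
\partial_s\Theta=d_s\Theta',\qquad
\partial_s(f\Theta)=d_s(p\,\Theta-f\Theta')
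=d_s\bigl(f'\Theta'+p\exp(\Omega')\bigr).
\]
For every word $Y$ not containing $s$ this gives $\tau_{sY}=d_s\tau'_Y$. It also
gives $u_{sY}=u'_Y+p$ if $Y$ has even length, and $u_{sY}=u'_Y$ otherwise. The
two formulas are thus equivalent to the same formulas for the primed data and
the shorter word.
\end{proof}

Let now the indices be integers, and let $f_j=(-1)^jP_j$. To a point with
$m_1+m_2\ge0$ we attach the increasing word $S=(-m_2,\dots,m_1-1)$, and we put
\begin{equation}\label{eq:formula}
\tau=\tau_S,\qquad
N=(-1)^{m_2}u_S=\sum_{j=-m_2}^{m_1-1}\frac{\tau_{S\setminus j}}{\tau_S}\,P_j .
\end{equation}

\begin{Cor}\label{cor:step}
Let $i=m_1$, $j=-m_2-1$ and $\lambda_i-\lambda_j=R\ne0$. Suppose that the
hypotheses of Lemma~\ref{lem:pf} hold for some ordering $W$ of $S$. Then
\begin{equation}\label{eq:norm}
|N_{(1)}+N_{(2)}|^2=R\,\frac{\tau\,\tau_{(12)}}{\tau_{(1)}\tau_{(2)}} .
\end{equation}
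If $\tau_{(12)}\ne0$, then \eqref{eq:B} holds at $(m_1,m_2)$.
\end{Cor}
\begin{proof}
Reordering $W$ multiplies the four Pfaffians in the lemma by the same sign, so
its formulas hold with $S$ in place of $W$. Substitute $\tau_{Si}=\tau_{(1)}$,
$\tau_{Sj}=(-1)^{m_1+m_2}\tau_{(2)}$ and
$\tau_{Sij}=-(-1)^{m_1+m_2}\tau_{(12)}$, together with
\[
N_{(1)}+N_{(2)}=(-1)^{m_2}(u_{Si}-u_{Sj}),\qquad
N_{(12)}+N=-(-1)^{m_2}(u_{Sij}-u_S).\qedhere
\]
\end{proof}

\subsection{The solution formula}

Consider \eqref{eq:B} on a rectangle $0\le m_1\le\ell_1$, $0\le m_2\le\ell_2$,
with $R\ne0$ on all its squares and with $N$ prescribed on the two coordinate
axes. Adding $(-1)^{m_1}w$ to $N$, with $w$ constant, changes neither side of
\eqref{eq:B}, so we may assume $N(0,0)=0$. The data are then the increments
\[
P_k=N(k+1,0)-N(k,0),\qquad P_{-1-k}=N(0,k+1)-N(0,k),\qquad k\ge0 .
\]
The indices run from $-\ell_2$ to $\ell_1-1$. We write $j\prec k$ if
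$0\le j<k$ or $k<j<0$. Put $f_j=(-1)^jP_j$ and $d_j=1$, and let $c_k=U_1(k)$
and $c_{-1-k}=U_2(k)$ for $k\ge0$.

With $g_{kj}=|f_j-f_k|^2+c_j-c_k$, define a matrix $K$ by
\begin{equation}\label{eq:K}
K_{kk}=c_k,\qquad
K_{kj}=g_{kj}+2\sum_{j\prec s\prec k}(-1)^{s-j}g_{ks}\quad(j\prec k),
\end{equation}
the other entries being zero. It consists of two triangular blocks: $K_-$ for
the negative indices and $K_+$ for the others. Put
\[
\kappa_k=\sum_{j\prec k}K_{kj},\qquad G_{jk}=|f_j-f_k|^2-\kappa_j-\kappa_k .
\]
Finally, let $A$ be the skew-symmetric matrix with $A_{jk}=1$ when $j<k$ belong
to the same block, and with the mixed block $A_{-+}=(A_{jk})_{j<0\le k}$ given by
\begin{equation}\label{eq:mixed}
A_{-+}=\frac1{2\pi i}\oint(z+K_-)^{-1}\,G_{-+}\,(z-K_+^T)^{-1}\,dz .
\end{equation}
The contour encloses the values of $U_1$ and none of the values of $-U_2$.

\begin{Th}\label{th:goursat}
Let $\tau$ be defined by \eqref{eq:formula} with the above matrix $A$.
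\begin{itemize}
\item[(i)] The Goursat problem has a solution on the rectangle if and only if
$\tau\ne0$ at all its points.
\item[(ii)] The solution is then given by \eqref{eq:formula}, and it satisfies
\eqref{eq:norm}.
\item[(iii)] $\tau$ and $\tau N$ are polynomials in the data $P_j$. If the
bilinear form is not identically zero, $\tau(m_1,m_2)$ has degree exactly
$2m_1m_2$.
\end{itemize}
\end{Th}
\begin{proof}
Put $\Lambda=(-K_-)\oplus K_+$ and $e_j=|f_j|^2-\kappa_j$. The right hand side
of \eqref{eq:disp} is then $G_{jk}$, and its left hand side is
$-(\Lambda A)_{jk}-(\Lambda A)_{kj}$. We check that they agree.

Formula \eqref{eq:K} is the solution of the triangular system
$K_{kj}+2\sum_{j\prec s\prec k}K_{ks}=g_{kj}$. Hence $(KA)_{kk}=\kappa_k$ for
$k\ge0$, and for $0\le j<k$
\[
(KA)_{jk}=\kappa_j+c_j,\qquad
(KA)_{kj}=\sum_{s<j}K_{ks}-\sum_{j<s\le k}K_{ks}=\kappa_k-g_{kj}-c_k .
\]
This proves \eqref{eq:disp} in the block $++$. The reflection $j\mapsto-1-j$
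reduces the block $--$ to the same computation, with the signs of both $A$ and
$\Lambda$ reversed. In the mixed block \eqref{eq:disp} reads
\begin{equation}\label{eq:syl}
K_-A_{-+}+A_{-+}K_+^T=G_{-+}.
\end{equation}
By \eqref{eq:mixed} its left hand side is
$\frac1{2\pi i}\oint[G_{-+}(z-K_+^T)^{-1}-(z+K_-)^{-1}G_{-+}]\,dz$, which equals
$G_{-+}$.

A skew-symmetric matrix of even order with all entries above the diagonal equal
to $1$ has Pfaffian $1$. So $\tau=1$ on the axes, and \eqref{eq:formula}
reproduces the data there.

Now proceed square by square. Suppose that $\tau\ne0$, and that
\eqref{eq:formula} gives the solution, at all points of
$[0,m_1+1]\times[0,m_2+1]$ except the upper right corner. Take
$W=(0,\dots,m_1-1,-1,\dots,-m_2)$. Both words $Wi$ and $Wj$ of
Corollary~\ref{cor:step} are admissible, and their initial segments correspond
to points already treated. By \eqref{eq:norm} the recurrence can be continued to
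the corner exactly when $\tau_{(12)}\ne0$, and it then agrees with
\eqref{eq:formula}. This proves (i) and (ii).

Equation \eqref{eq:syl} is a triangular system for $A_{-+}$ whose diagonal
coefficients are the values of $R$. Hence the entries of $A$, and so $\tau$ and
$\tau N$, are polynomials in the data.

To find the degree, take data with all $|P_j+P_{j+1}|^2\ne0$, which is a dense
condition. Let $N^0$ solve $N^0_{(12)}+N^0=0$ with these data. Every value of
$N^0_{(1)}+N^0_{(2)}$ has the form $\pm(P_j+P_{j+1})$. For the data $tP_j$, the
function $N/t$ solves \eqref{eq:B} with $R/t^2$ in place of $R$. It therefore
exists for large $t$ and tends to $N^0$. By \eqref{eq:norm}, $\tau(m_1,m_2)$ is
the product of $|N_{(1)}+N_{(2)}|^2/R$ over $m_1m_2$ squares. So
$t^{-2m_1m_2}\tau$ has a finite non-zero limit, which proves (iii).
\end{proof}

\begin{Rem}
With $v=P_{-1}+P_0$, $w=P_0+P_1$ and $R_k=R(k,0)$, the first denominators are
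\[
\tau(1,1)=\frac{|v|^2}{R_0},\qquad
\tau(2,1)=\frac{R_0^2+2R_0\,v\cdot w+|v|^2|w|^2}{R_0R_1}.
\]
The functions $U_i$ need not be injective, so constant coefficients are
included. Equation \eqref{eq:B} is symmetric in the two diagonals of a square,
so the theorem applies to each of the four quadrants.
\end{Rem}

\section{The Bianchi lattices and their normal congruences}\label{sec:lattices}

In this section $\VV=\RR^4$ is the space of homogeneous coordinates of planes in
$\EE^3$. The product of two such vectors is the Euclidean product of their
normal parts, so that $|x^*|^2=\vec n\cdot\vec n$. As in \cite{DNS}, lattices
and congruences are taken in general position. In particular $F\ne0$, and hence
$R\ne0$.

\begin{Th}\label{th:lattice}
On the quadrant $m_1,m_2\ge0$ the planes of any Bianchi lattice are
\begin{equation}\label{eq:planes}
x^*=N_{(1)}+N_{(2)},
\end{equation}
where $N$ is the Pfaffian expression of Theorem~\ref{th:goursat}. Its data can
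be taken to be $P_{-1}=0$, $P_0=x^*(0,0)$ and, for $k\ge0$,
\[
P_k+P_{k+1}=(x^*_{(1)}-Fx^*)(k,0),\qquad
P_{-1-k}+P_{-2-k}=(x^*_{(2)}-Fx^*)(0,k).
\]
Conversely, for any $U_1,U_2$ and $P_j\in\RR^4$ such that $R$ and $\tau$ do not
vanish, \eqref{eq:planes} solves \eqref{eq:BK} with
$F=\tau_{(1)}\tau_{(2)}/(\tau\tau_{(12)})$.
\end{Th}
\begin{proof}
Scale $x^*$ so that \eqref{eq:BK} holds. Define $N$ on the axes by the
increments $P_j$, and extend it by $N_{(12)}+N=Fx^*$. The difference
$D=N_{(1)}+N_{(2)}-x^*$ vanishes on the axes by the choice of the $P_j$. By
\eqref{eq:BK} it satisfies $D_{(12)}+D=0$. So $D=0$, and since $F=R/|x^*|^2$ the
function $N$ solves \eqref{eq:B}. Theorem~\ref{th:goursat} now applies.

Conversely, Theorem~\ref{th:goursat} gives $N_{(12)}+N=Fx^*$ and $F|x^*|^2=R$.
Adding the two unit shifts of the first relation gives \eqref{eq:BK}.
\end{proof}

A congruence is a family of lines $L$ in which neighbouring lines are coplanar.
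It is \emph{harmonic} to the lattice if each line lies in the corresponding
plane $x^*$. Let $y$ be the plane through $L$ and $L_{(-2)}$, and $z$ the plane
through $L$ and $L_{(-1)}$. The congruence is \emph{normal} if the pairs
$y,y_{(2)}$ and $z,z_{(1)}$ have the same bisecting planes.

We use the following result of \cite[Sections 2.2 and 4]{DNS}. For a normal
congruence harmonic to a Bianchi lattice there are a nowhere vanishing function
$\theta$, a constant $\mu$ and a scaling of $y$ and $z$ such that
$z-y=\theta x^*$ and
\begin{equation}\label{eq:DNS}
\begin{aligned}
y_{(1)}-y&=-\theta_{(1)}(x^*_{(1)}-Fx^*),&\qquad
|y|^2&=\theta\theta_{(1)}\alpha,\\
z_{(2)}-z&=\theta_{(2)}(x^*_{(2)}-Fx^*),&
|z|^2&=\theta\theta_{(2)}\beta,
\end{aligned}
\end{equation}
where $\alpha=U_1+\mu$ and $\beta=U_2-\mu$. In particular $\alpha$ and $\beta$
do not vanish. In \cite{DNS} the congruence is found by integrating a $5\times5$
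linear system over the lattice. We carry out this integration explicitly.

Given $w\in\RR^4$ and $\mu$ with $\alpha\beta\ne0$ everywhere, add an index $*$
with
\[
d_*=1,\qquad f_*=w,\qquad
A_{j*}=-\sum_k\bigl((\Lambda+\mu)^{-1}\bigr)_{jk}\bigl(|f_k-w|^2-\kappa_k\bigr),
\]
where $\Lambda=(-K_-)\oplus K_+$. Put
\begin{equation}\label{eq:Nprime}
N'=(-1)^{m_2}u_{S*}=\frac1{\tau_{S*}}
\Bigl((-1)^{m_1}\tau_S\,w+\sum_{j\in S}\tau_{(S\setminus j)*}\,P_j\Bigr).
\end{equation}

\begin{Th}\label{th:congruence}
The normal congruences harmonic to the lattice \eqref{eq:planes} are exactly the
families of intersection lines of the planes
\[
X=N'-N_{(1)},\qquad Y=N'+N_{(2)},
\]
where $N'$ is given by \eqref{eq:Nprime} and $(\mu,w)$ is such that no
$\tau_{S*}$ vanishes.
\end{Th}
\begin{proof}
Consider the Darboux transformation of \cite{NDS}, written as
\begin{equation}\label{eq:darboux}
N'_{(1)}-N=\alpha X^{-1},\qquad N'_{(2)}+N=\beta Y^{-1},\qquad N'(0,0)=w .
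\end{equation}
The enlarged data satisfy \eqref{eq:disp} with $\Lambda\oplus(-\mu)$ and
$e_*=|w|^2$. Apply Lemma~\ref{lem:pf} to the pairs of letters $(m_1,*)$ and
$(-m_2-1,*)$, starting from $\tau_*=1$. At a point where $\tau_{S*}\ne0$, its
first formula shows that $|X|^2\ne0$ exactly when $(\tau_{S*})_{(1)}\ne0$, and
that $|Y|^2\ne0$ exactly when $(\tau_{S*})_{(2)}\ne0$. Its two formulas together
then give \eqref{eq:darboux}. So \eqref{eq:darboux} is solvable if and only if
no $\tau_{S*}$ vanishes, and its solution is \eqref{eq:Nprime}.

Given a harmonic normal congruence, put $N'=N_{(1)}+y/\theta$. Then
$y=\theta X$ and $z=\theta Y$. Since $x^*_{(i)}-Fx^*=N_{(ii)}-N$, equations
\eqref{eq:DNS} become
\[
N'_{(1)}-N=\frac{\theta}{\theta_{(1)}}X=\alpha X^{-1},\qquad
N'_{(2)}+N=\frac{\theta}{\theta_{(2)}}Y=\beta Y^{-1},
\]
which is \eqref{eq:darboux}.

Conversely, let \eqref{eq:darboux} hold, and let $L$ be the common line of $X$
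and $Y$. It lies in the plane $x^*=Y-X$. By \eqref{eq:B} and \eqref{eq:darboux},
\[
Y_{(1)}=\alpha X^{-1}+(\alpha+\beta)(Y-X)^{-1},\qquad
X_{(2)}=\beta Y^{-1}-(\alpha+\beta)(Y-X)^{-1}.
\]
These two planes contain $L$. They also contain $L_{(1)}$ and $L_{(2)}$
respectively, so the lines form a congruence.

Identify the plane orthogonal to $L$ with $\mathbb C$. Let
$\xi,\eta,\xi_2,\eta_1$ be the normal parts of $X,Y,X_{(2)},Y_{(1)}$. The last
two formulas give
\[
\xi\,\overline{\eta_1}=\frac{\alpha\eta+\beta\xi}{\eta-\xi}
=-\eta\,\overline{\xi_2}.
\]
Hence $\arg\xi+\arg\xi_2\equiv\arg\eta+\arg\eta_1\pmod\pi$, and the two pairs of
bisecting planes coincide.
\end{proof}

\section{The globally regular solutions}\label{sec:global}

Theorem~\ref{th:goursat} reduces existence to one condition at each lattice
point. We now give a condition on the initial data which implies all of them.
Let $\VV=\RR^3$ with
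\[
|v|^2=(v^0)^2+\epsilon\bigl((v^1)^2+(v^2)^2\bigr),\qquad\epsilon=\pm1 .
\]
For $\epsilon=1$ let $C$ be the half-space $v^0>0$. For $\epsilon=-1$ let $C$ be
the open cone of future timelike vectors. In both cases $C$ is convex and
$|v|^2>0$ on $C$.

Let $(\lambda_j)_{j\in\ZZ}$ be strictly increasing, and let
\begin{equation}\label{eq:labels}
U_1(m_1)=\lambda_{m_1},\qquad U_2(m_2)=-\lambda_{-m_2-1}.
\end{equation}
Then $R>0$ for $m_1+m_2\ge0$, and $R=0$ on the singular line $m_1+m_2=-1$. For
cylindrical gravitational waves this line is the axis of symmetry. We prescribe
\begin{equation}\label{eq:axis}
N(j,-j)=0,\qquad N(j+1,-j)=Z_j,\qquad j\in\ZZ .
\end{equation}
The value $N(m_1,m_2)$ depends only on the $Z_j$ with $j$ in
$S=(-m_2,\dots,m_1-1)$.

\subsection{Existence}

The recurrence computes $N_{(12)}$ as a difference of two vectors, so one cannot
see step by step that it preserves $C$. We use a representation by rational
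interpolation instead. In the scalar case the recurrence below is Thiele's, and
the link between rational interpolation and discrete orthogonal polynomials is
classical; see~\cite{EK}. What matters here is that \eqref{eq:axis} corresponds
to interpolation data of alternating sign, for which all the weights are
positive.

We call a complex square matrix \emph{accretive} if its Hermitian part is
positive definite.

\begin{Lem}\label{lem:matrix}
Let $\mathsf Z_j$, $j\in\ZZ$, be accretive matrices. There is a matrix function
$M$ on $m_1+m_2\ge0$, accretive for $m_1+m_2>0$, with $M(j,-j)=0$,
$M(j+1,-j)=\mathsf Z_j$ and
\begin{equation}\label{eq:matrix}
(M_{(12)}+M)(M_{(1)}+M_{(2)})=R\,I .
\end{equation}
\end{Lem}
\begin{proof}
Put $\ell=m_1+m_2$, $\sigma=(-1)^{m_1-1}$ and
\[
\omega(t)=\prod_{j\in S}(t-\lambda_j),\qquad
W_j=\frac{\mathsf Z_j}{|\omega'(\lambda_j)|}.
\]
Call a pair $(p,q)$ of polynomials, with vector or matrix coefficients, an
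\emph{$S$-pair} if $p(\lambda_j)=(-1)^j\mathsf Z_jq(\lambda_j)$ for all
$j\in S$. The sign of $\omega'(\lambda_j)$ is $(-1)^j\sigma$, so for such a pair
$W_jq(\lambda_j)=\sigma p(\lambda_j)/\omega'(\lambda_j)$. Lagrange's formula
gives
\begin{equation}\label{eq:lagrange}
\sum_{j\in S}\phi(\lambda_j)^\dagger W_j\,q(\lambda_j)
=\sigma\,[t^{\ell-1}]\,\phi^\dagger p
\qquad\text{if }\deg\phi+\deg p\le\ell-1 .
\end{equation}
Here $\phi^\dagger$ has the adjoint coefficients, and $[t^{\ell-1}]$ extracts a
coefficient.

Suppose that a vector $S$-pair has $\deg p<\lceil\ell/2\rceil$ and
$\deg q<\lfloor\ell/2\rfloor$. Take $\phi=q$. The right hand side of
\eqref{eq:lagrange} is zero and the $W_j$ are accretive, so $q$ and $p$ vanish
at all the nodes. Thus the pair is zero. The number of conditions equals the
number of coefficients of such a pair. Hence there is a unique matrix $S$-pair
$\Pi=(p,q)$ of the form
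\[
\begin{array}{lll}
p=u\,t^r+\cdots,&q=I\,t^r+\cdots&\text{if }\ell=2r+1,\\[2pt]
p=I\,t^r+\cdots,&q=u\,t^{r-1}+\cdots&\text{if }\ell=2r,
\end{array}
\]
where the dots are terms of lower degree, and $u=0$ if $\ell=0$. Moreover, any
matrix $S$-pair obeying the same degree bounds equals $\Pi c$, where $c$ is its
coefficient in the position of $I$.

Put $M=\sigma u$. It has the required values for $\ell=0,1$. By
\eqref{eq:lagrange}, the sum $\sum q(\lambda_j)^\dagger W_jq(\lambda_j)$ equals
$M$ for odd $\ell$ and $M^\dagger$ for even $\ell$. A vector annihilated by all
$q(\lambda_j)$ is also annihilated by all $p(\lambda_j)$. For $\ell>0$ it must
then be zero, because one of $p,q$ is monic of degree $r<\ell$. So $M$ is
accretive.

Let $a=\lambda_{m_1}$ and $b=\lambda_{-m_2-1}$ be the nodes added by the two
shifts, and let $c=u_{(1)}-u_{(2)}$. In $\Pi_{(1)}-\Pi_{(2)}$ the monic terms
cancel. It is therefore an $S$-pair with the degree bounds of $\Pi$, and it
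equals $\Pi c$. The pair
\[
(t-b)\Pi_{(1)}-(t-a)\Pi_{(2)}=t\,\Pi c-b\,\Pi_{(1)}+a\,\Pi_{(2)}
\]
satisfies the interpolation conditions at $a$ and $b$ as well. It obeys the
degree bounds of $\Pi_{(12)}$, so it equals $\Pi_{(12)}c$. Comparing the
coefficients in the position of $u_{(12)}$ gives $u_{(12)}c=uc+(a-b)I$. This is
\eqref{eq:matrix}, because $\sigma_{(1)}=-\sigma$ and $\sigma_{(2)}=\sigma$.
\end{proof}

\begin{Th}\label{th:global}
If all $Z_j$ lie in $C$, then the problem \eqref{eq:B}, \eqref{eq:labels},
\eqref{eq:axis} has a solution on the whole half-plane $m_1+m_2\ge0$, and
$N\in C$ for $m_1+m_2>0$. The solution is given by \eqref{eq:formula} with
\[
P_j=Z_j,\qquad d_j=1,\qquad
A_{jk}=\frac{|(-1)^jZ_j-(-1)^kZ_k|^2}{\lambda_k-\lambda_j}\quad(j\ne k),
\]
and $\tau>0$ everywhere.
\end{Th}
\begin{proof}
We represent vectors by Clifford matrices, as is usual for recurrences involving
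the vector inverse~\cite{McLeod}. With the Pauli matrices $\sigma_1,\sigma_2$ put
\[
\hat v=v^0I+\sqrt{-\epsilon}\,(v^1\sigma_1+v^2\sigma_2),\qquad
\check v=2v^0I-\hat v .
\]
Then $\hat v\check v=\check v\hat v=|v|^2I$. Each of $\hat v$ and $\check v$ is
accretive exactly when $v\in C$.

Apply Lemma~\ref{lem:matrix} to $\mathsf Z_j=\hat Z_j$. We claim that the
solution exists, with $M=\hat N$ for odd $m_1+m_2$ and $M=\check N$ for even
$m_1+m_2$. Assume this at three vertices of a square. Since $M_{(1)}$ and
$M_{(2)}$ are accretive, $N_{(1)}+N_{(2)}$ lies in $C$, so \eqref{eq:B} defines
$N_{(12)}$. Comparison with $M_{(12)}=R(M_{(1)}+M_{(2)})^{-1}-M$ proves the
claim at the fourth vertex. Accretivity of $M$ now gives $N\in C$.

The matrix $A$ satisfies \eqref{eq:disp} with
$\Lambda=\operatorname{diag}(\lambda_j)$ and $e_j=|Z_j|^2$, and every word is
admissible. Corollary~\ref{cor:step} gives the formula and the positivity of
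$\tau$ by induction on $m_1+m_2$.
\end{proof}

\begin{Rem}
Monotonicity cannot be dropped. Let $Z_j=z_j(1,0,0)$ with $z_j>0$. On the line
$m_1+m_2=2$ we get $N^0=(\lambda_{j+1}-\lambda_j)/(z_j+z_{j+1})$. If two
consecutive differences of the $\lambda_j$ have opposite signs, a suitable
choice of the $z_j$ stops the recurrence at the next step. The dimension, on the
other hand, plays no role: one replaces $\sigma_1,\sigma_2$ by a larger family
of anticommuting Hermitian involutions.
\end{Rem}

The theorem also applies to the Goursat problem. Let $U_1$ and $U_2$ be strictly
increasing for $m_i\ge0$, with $R(0,0)>0$. Then \eqref{eq:labels} defines an
increasing sequence $\lambda_j$, and so extends $U_1$ and $U_2$ to $\ZZ$. Given
$N(k,0)$ for $k\ge0$, with $N(0,0)=0$, put $N(j,-j)=0$. Fill the sector
$0\le-m_2\le m_1$ row by row, using the equivalent form
\[
N_{(1)}=R\,(N_{(12)}+N)^{-1}-N_{(2)}
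\]
of \eqref{eq:B}. This expresses each $Z_k$, $k\ge0$, as a finite continued
fraction in the data on the first axis. The second axis gives the $Z_k$ with
$k<0$ in the same way. By uniqueness, the solution of Theorem~\ref{th:global}
takes the given values on the axes.

\begin{Cor}
If these continued fractions are defined and lie in $C$, then the Goursat problem
is solvable on the whole quadrant, and $N_{(1)}+N_{(2)}\in C$ everywhere.
\end{Cor}

This condition is tested on each axis separately. On any finite rectangle it
defines a non-empty open set of Goursat data. For $\epsilon=1$, by
Theorem~\ref{th:lattice}, it yields Bianchi lattices on the whole quadrant whose
normals stay in a hemisphere. The fourth components of the data remain free,
because they do not enter $\tau$.

\subsection{The maximum principle and stability}

For $\epsilon=-1$ write $v\le w$ if $w-v$ lies in the closure of $C$. This is
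the usual order of the Hermitian matrices $\hat v,\hat w$, and equally of
$\check v,\check w$. The Thompson metric~\cite{Thompson} on $C$ is
\[
\dist(v,w)=\min\{s\ge0:\ e^{-s}v\le w\le e^sv\}.
\]
Moving $v$ to the time axis by a Lorentz transformation, one finds that
$\dist(v,w)$ is the hyperbolic distance between $v/|v|$ and $w/|w|$ plus
$\bigl|\log(|v|/|w|)\bigr|$.

\begin{Th}\label{th:stability}
Let $N$ and $\tilde N$ be the solutions of Theorem~\ref{th:global} with data
$Z_j$ and $\tilde Z_j$, and let $m_1+m_2>0$.
\begin{itemize}
\item[(i)] For $\epsilon=1$, the vector $N$ lies in the convex cone spanned by
the $Z_j$, $j\in S$.
\item[(ii)] For $\epsilon=-1$, let $Z_j\le\tilde Z_j$ for $j\in S$. Then
$N\le\tilde N$ if $m_1+m_2$ is odd, and $N\ge\tilde N$ if it is even.
\item[(iii)] For $\epsilon=-1$ and arbitrary data in $C$,
\[
\dist(N,\tilde N)\le\max_{j\in S}\,\dist(Z_j,\tilde Z_j).
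\]
\end{itemize}
\end{Th}
\begin{proof}
(i) By rotational invariance, Theorem~\ref{th:global} holds for every open
half-space bounded by a plane through the origin. So $w\cdot N>0$ whenever
$w\cdot Z_j>0$ for all $j\in S$. Such vectors $w$ exist, and hence are dense in
the dual cone. The claim follows by duality.

(ii) We use the notation of Lemma~\ref{lem:matrix}. Put $Q=q$ and $H=M$ for odd
$\ell$, and $Q=qu^{-1}$ and $H=M^{-1}$ for even $\ell$. Then $Q$ is monic of
degree $k=\lfloor(\ell-1)/2\rfloor$, and \eqref{eq:lagrange} gives
\begin{equation}\label{eq:orth}
\sum_{j\in S}\lambda_j^s\,W_j\,Q(\lambda_j)=\delta_{sk}H,\qquad 0\le s\le k .
\end{equation}
For $\epsilon=-1$ the $W_j$ are Hermitian and positive definite. By this
orthogonality, for every $y\in\mathbb C^2$,
\[
y^\dagger Hy=\min\Bigl\{\sum_{j\in S}\phi(\lambda_j)^\dagger W_j\phi(\lambda_j):\
\phi(t)=y\,t^k+\cdots\Bigr\},
\]
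the minimum being attained at $\phi=Qy$. Thus $H$ is an increasing function of
the data, homogeneous of degree one. We have $\hat N=H$ for odd $\ell$ and
$\check N=H^{-1}$ for even $\ell$. Matrix inversion reverses the order, and (ii)
follows.

(iii) If $e^{-s}Z_j\le\tilde Z_j\le e^sZ_j$ for $j\in S$, then monotonicity and
homogeneity give $e^{-s}H\le\tilde H\le e^sH$. The same inequalities then hold
for the inverses.
\end{proof}

The constant one in (iii) is attained by $\tilde Z_j=e^sZ_j$. For the constant
data $\tilde Z_j=(1,0,0)$ the solution is everywhere parallel to $(1,0,0)$.
Comparison with it bounds the Ernst potential
$\mathcal E(v)=(v^1+iv^2)/(|v|+v^0)$, which is the position of $v/|v|$ in the
Poincar\'e disc.

\begin{Cor}
If the $Z_j$ are unit future timelike vectors, then
$|\mathcal E(N)|\le\max_{j\in S}|\mathcal E(Z_j)|<1$ for all $m_1+m_2>0$.
\end{Cor}

\appendix

\section{The continuous limit}

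We show that the solutions of Section~\ref{sec:global} approximate solutions of
the differential system, for data of any size. The limits are the known
solutions obtained by Wiener--Hopf factorization~\cite{BM}; see \cite{CC} for
their description by Toeplitz operators. The second half of the proof repeats
that construction in the form needed here.

\begin{Prop}
Let $Z:\RR\to C$ be smooth, $\lambda_j=jh$ and $Z_j=Z(jh)$. There is a smooth
unit vector field $\nu(a,b)$, defined for $a>b$, such that $N/|N|\to\nu(a,b)$
when $h\to0$, $m_1h\to a$ and $-m_2h\to b$. The field $\sqrt{a-b}\;\nu$ solves
\eqref{eq:smooth} in the variables $a,b$, with $U=a$ and $V=-b$. As $b\to a$,
$\nu$ tends to $Z(a)/|Z(a)|$.
\end{Prop}
\begin{proof}
The matrix $H$ in \eqref{eq:orth} is a positive multiple of $\hat N$. The scalar
weights $1/|\omega'(\lambda_j)|$ are proportional to binomial coefficients.
Their orthonormal polynomials $\pi_s=\gamma_st^s+\cdots$, $0\le s<\ell$, are
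therefore the symmetric Krawtchouk polynomials. In this basis, multiplication by
$t$ is the Jacobi matrix $J$ with
\[
J_{ss}=\tfrac h2(m_1-m_2-1),\qquad
J_{s-1,s}=J_{s,s-1}=\tfrac h2\sqrt{s(\ell-s)} .
\]
Let $T_h$ be the restriction of the block matrix $\hat Z(J)$ to the indices
$s\le k$. Expanding $Q$ in the $\pi_s$, we obtain from \eqref{eq:orth}
\[
(T_h^{-1})_{kk}=(\gamma_k^2H)^{-1}.
\]

Identify $\pi_s$ with $\zeta^{k-s}$ in $L^2$ of the unit circle, and extend $J$
to the other powers of $\zeta$ by its constant diagonal entry. The entries of
these uniformly bounded tridiagonal operators converge. Hence $J$ tends strongly
to multiplication by
\[
t(\zeta)=\tfrac12(a+b)+\tfrac14(a-b)(\zeta+\zeta^{-1}).
\]
By polynomial approximation, $\hat Z(J)$ tends strongly to multiplication by
$\Phi=\hat Z(t(\zeta))$. Its compression to the non-negative powers is the
direct sum of $T_h$ and a constant block, and it tends strongly to the Toeplitz
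operator $T$ with symbol $\Phi$. The Hermitian parts of all these operators have
a common positive lower bound, so the inverses converge strongly too.

Let $Y=T^{-1}I=Y_0+Y_1\zeta+\cdots$. Then $Y_0$ is accretive and
$\gamma_k^2H\to Y_0^{-1}$. Thus $Y_0^{-1}=\rho\,\hat\nu$ with $\rho>0$ and a unit
vector $\nu\in C$, and $N/|N|\to\nu$. As $b\to a$ the symbol tends uniformly to
$\hat Z(a)$, which gives the limit of $\nu$.

The operator $T$ depends smoothly on $a$, on $b$ and on rotations of its symbol.
Hence $Y$ is smooth in $a,b,\zeta$. Put $R=a-b$. The vector fields
\[
D_a=R(\zeta-1)\partial_a-(\zeta+1)\zeta\partial_\zeta,\qquad
D_b=R(\zeta+1)\partial_b+(\zeta-1)\zeta\partial_\zeta
\]
annihilate $t(\zeta)$, and so annihilate $\Phi$. The function $\Phi Y-I$ contains
only negative powers of $\zeta$, so $\Phi D_aY$ contains no positive powers.
Therefore $TD_aY$ is a constant matrix $c$, and $D_aY=Yc$. The same holds for
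$D_b$. Comparing the coefficients of $\zeta^0$ and $\zeta^1$ gives
\[
(RY_1Y_0^{-1})_{,a}=RY_{0,a}Y_0^{-1},\qquad
(RY_1Y_0^{-1})_{,b}=-RY_{0,b}Y_0^{-1}.
\]
The traceless part of the compatibility condition is
$(R\check\nu\hat\nu_{,a})_{,b}+(R\check\nu\hat\nu_{,b})_{,a}=0$. Since
$\check v\hat w+\check w\hat v=2(v\cdot w)I$, it says that
$2R\nu_{,ab}-\nu_{,a}+\nu_{,b}$ is parallel to $\nu$. Hence
$(\sqrt R\,\nu)_{,ab}$ is parallel to $\nu$. The coefficient in
\eqref{eq:smooth} is then fixed by $R_{,ab}=0$.
\end{proof}

\end{document}
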